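\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact inertial-range spectrum of a one-dimensional hydrodynamic model under a steady forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorously the inertial-range laws of the enstrophy-conserving generalized Constantin-Lax-Majda-De Gregorio model driven by a sinusoidal force. Every odd solution has the time-averaged energy spectrum $\Gamma(2/3)^2(2\pi)^{-4/3}\beta^{2/3}k^{-10/3}$ for $1\ll k\ll\nu^{-3/5}$, and its enstrophy dissipation rate $\beta$ has a positive limit as the viscosity $\nu$ vanishes. For stationary solutions, the vorticity structure functions of order $p\ge2$ have the exponents $\max(1-p/3,0)$. These laws follow from convergence, at the optimal rate in $\nu$, to a singular inviscid state.
\end{abstract}

\maketitle

\section{Introduction}
Statistical laws of turbulence have been deduced from an equation of motion only for a few reduced models, such as the Burgers equation \cite{bk} and the dyadic shell model \cite{cfp,cf}. Here we deduce them for a nonlocal partial differential equation that descends from the Constantin-Lax-Majda (CLM) model of vortex stretching \cite{clm}.

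De Gregorio restored advection to the CLM model \cite{dg}, and Okamoto, Sakajo and Wunsch gave that term a free coefficient $a$ \cite{osw}. With viscosity and forcing, the resulting generalized Constantin-Lax-Majda-De Gregorio (gCLMG) equation reads
\begin{equation}
\partial_t\omega+au\partial_x\omega=\omega\partial_xu+\nu\partial_{xx}\omega+f,\qquad u=-\Lambda^{-1}\omega,
\label{gclmg}
\end{equation}
where $\Lambda=(-\partial_{xx})^{1/2}$. For $a=-2$ the nonlinear terms conserve the enstrophy.

Matsumoto and Sakajo found numerically that this case has an enstrophy cascade, with an energy spectrum $E(k)$ steeper in the inertial range (IR) than the dimensional prediction $k^{-3}$ \cite{ms}. With $f\propto\sin x$ their solution settled to a stationary pulse of height $\nu^{-0.2}$ and width $\nu^{0.6}$, whose IR spectrum matched that of the randomly forced flow. They weighed a pure power law $k^{-3.5}$ against a corrected $k^{-3}$ law, and from the stationary solution obtained the empirical form
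\begin{equation}
E(k)\propto k^{-3}\exp[-0.513(\ln k)^{0.862}].
\label{fit}
\end{equation}
The simulations were later extended to other negative $a$ \cite{ms2}.

On the mathematical side, Jeong and Kim proved existence and uniqueness of stationary solutions in certain parameter ranges, and studied their singular inviscid limits numerically \cite{jk}. Global well-posedness for $a=-2$ is known \cite{ts}. For white-in-time forcing an invariant measure exists, and it is unique for large viscosity \cite{ffs}. To our knowledge, the IR spectrum has not been determined rigorously for any forcing.

Our aim is to determine it, including its constant, for $f\propto\sin x$. The exponent $10/3$ can be guessed by asking a power-law pulse to carry a constant enstrophy flux. The difficulty is to show that the dynamics selects this pulse down to the dissipation scale. We follow the strategy that Cheskidov, Friedlander and Pavlovi\'c used for the dyadic model \cite{cfp,cf}, comparing each solution with a singular inviscid fixed point. Several tools have precedents in the study of the unforced gCLMG equation: fixed points in cones of functions \cite{hqww}, complex singularities on the imaginary axis \cite{lss}, and weighted energy estimates that exploit cancellations of the Hilbert transform \cite{chh}. The new ingredients are a class of Stieltjes functions preserved by the stationary problem, a pointwise inequality for its solution, and a weighted relative enstrophy which that inequality makes decay.

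\section{Statistical laws of the model}
We consider Eq.(\ref{gclmg}) with $a=-2$ and $f=C_0\sin x$, $C_0\neq0$, on the circle of length $2\pi$. After a translation by $\pi$, if needed, and a rescaling of $\omega$, $t$ and $\nu$, we have $C_0=-1$. The initial vorticity is any smooth odd function, so the solution is global, smooth and odd. This covers the flow started from rest and all odd stationary solutions. Setting $h=-\omega=\sum_{k\ge1}h_k\sin kx$, we obtain
\begin{equation}
\partial_th=2u\partial_xh+h\partial_xu+\nu\partial_{xx}h+\sin x,\qquad u=\Lambda^{-1}h.
\label{h}
\end{equation}
Integrals are over $(0,\pi)$ unless indicated. We write $\|h\|_\alpha^2=\frac\pi2\sum k^{2\alpha}h_k^2$ and $\|h\|=\|h\|_0$. The enstrophy budget is
\begin{equation}
\frac12\frac{d}{dt}\|h\|^2+\nu\|h\|_1^2=\int h\sin x\,dx.
\label{budget}
\end{equation}
It bounds $\|h\|$ uniformly in time for each $\nu$. By the Leray-Schauder theorem, it also yields an odd stationary solution for each $\nu$.

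Let $\langle\cdot\rangle$ be the long-time average, taken with a generalized (Banach) limit if necessary. With the normalizations of \cite{ms}, the spectrum, dissipation rate and absolute structure functions are
\[
E(k)=\frac{\langle h_k^2\rangle}{4k^2},\qquad
\beta=\frac\nu\pi\langle\|h\|_1^2\rangle,\qquad
S_p(r)=\Big\langle\frac1{2\pi}\int_0^{2\pi}|\omega(x+r)-\omega(x)|^pdx\Big\rangle.
\]
We denote by $\Pi_Q(N)$ the mean enstrophy flux into the wavenumbers $k\ge N$, and put $\ell=\nu^{3/5}$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend neither on $\nu$ nor on the solution. We prove four statements, of which (ii)--(iv) hold for every odd solution when $\nu$ is below an absolute constant.

(i) \textit{Singular state.} For $\nu=0$, Eq.(\ref{h}) has a stationary solution $\bar h>0$ on $(0,\pi)$. With $\beta_0=\frac1\pi\int\bar h\sin x\,dx$ and $A=(2\pi\beta_0)^{1/3}/\sqrt3$, it satisfies
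\begin{equation}
\bar h\sim Ax^{-1/3}\quad(x\to0),\qquad
\bar h_k\sim\frac{\Gamma(2/3)}{\pi}(2\pi\beta_0)^{1/3}k^{-2/3}\quad(k\to\infty).
\label{asym}
\end{equation}

(ii) \textit{Inviscid limit and anomalous dissipation.} We have
\begin{equation}
\langle\|h-\bar h\|_{-1/2}^2\rangle\asymp\nu^{4/5},\qquad
\langle\|h-\bar h\|^2\rangle\lesssim\nu^{1/5},\qquad
\beta=\beta_0+O(\nu^{2/5}).
\label{conv}
\end{equation}

(iii) \textit{Cascade and spectrum.} For $2\le N\le1/\ell$, the flux is $\Pi_Q(N)=\beta+O((N\ell)^{5/3})$, and
\begin{equation}
\sum_{N\le k<2N}\big|E(k)-C_*\beta^{2/3}k^{-10/3}\big|\lesssim N^{-7/3}\big[\delta_N+(N\ell)^{2/3}\big],\qquad
C_*=\frac{\Gamma(2/3)^2}{(2\pi)^{4/3}}\simeq0.158.
\label{spec}
\end{equation}
Here $\delta_N\to0$ is a fixed sequence. Since $\sum_{N\le k<2N}k^{-10/3}\asymp N^{-7/3}$, the relative error vanishes for $1\ll N\ll1/\ell$. The law fails for $N\gg1/\ell$.

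(iv) \textit{Intermittency.} The peak obeys $\langle\max_x\omega^2\rangle\asymp\nu^{-2/5}$. For stationary solutions, as $r\to0$ and $r/\ell\to\infty$,
\begin{equation}
S_p(r)\sim\frac{A^pI_p}{2\pi}r^{1-p/3}\quad(2\le p<3),\qquad
S_3(r)\sim\frac{2A^3}{\pi}\ln\frac r\ell,\qquad
S_p(r)\asymp\ell^{1-p/3}\quad(p>3).
\label{sf}
\end{equation}
Here $I_p=\int_{\mathbb R}|\phi(y+1)-\phi(y)|^pdy$ with $\phi(y)={\rm sgn}(y)|y|^{-1/3}$, and constants may depend on $p$. The law for $S_2$ holds for all odd solutions.

\section{Stationary solution}
We first prove (i). With $\bar u=\Lambda^{-1}\bar h$, the equation $2\bar u\bar h'+\bar u'\bar h+\sin x=0$ is solved by
\begin{equation}
\bar h(x)\sqrt{\bar u(x)}=\int_x^\pi\frac{\sin y}{2\sqrt{\bar u(y)}}\,dy.
\label{int}
\end{equation}
Put $z=\cos x$ and $d_\rho=1-2\rho z+\rho^2$. For $0\le\rho<1$ we have
\[
h_\rho:=\frac{\sin x}{d_\rho}=\sum_{k\ge1}\rho^{k-1}\sin kx,\qquad
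u_\rho:=\int_0^1h_{\lambda\rho}\,d\lambda=\Lambda^{-1}h_\rho.
\]
We look for $\bar h=q(z)\sin x$ and $\bar u=U(z)\sin x$ of the form
\begin{equation}
q(z)=\int_{[0,1]}\frac{d\mu(\rho)}{d_\rho},\qquad
U(z)=\int_{[0,1]}\int_0^1\frac{d\lambda}{d_{\lambda\rho}}\,d\mu(\rho),
\label{rep}
\end{equation}
where $\mu$ is a finite positive measure. Since $d_\rho=2\rho(1-z)+(1-\rho)^2$, such $q$ are exactly the Stieltjes functions of $1-z$. By the standard characterization \cite[Ch.~7]{ssv}, a nonzero function has this form, with a unique $\mu$, if and only if it is holomorphic off $[1,\infty)$, positive for $z<1$, and has nonnegative imaginary part for ${\rm Im}\,z>0$.

With $\zeta=-1+\lambda(1+z)$, Eq.(\ref{int}) becomes $q=\tilde q$, where
\[
\tilde q(z)=\frac12\int_0^1\frac{\lambda^{-1/4}\,d\lambda}{U(z)^{1/2}U(\zeta)^{1/2}(1-z)^{3/4}(1-\zeta)^{1/4}}.
\]
For ${\rm Im}\,z>0$ let $\vartheta(z)=-\arg(1-z)\in(0,\pi)$. Equation (\ref{rep}) gives $0\le\arg U\le\vartheta$. Also $\vartheta(\zeta)\le\vartheta(z)$, because $1-\zeta=\lambda(1-z)+2(1-\lambda)$. The argument of the integrand therefore lies between $[\vartheta(z)-\vartheta(\zeta)]/4\ge0$ and $\pi$. Hence $\tilde q$ is again of the form (\ref{rep}), with some measure $\tilde\mu\ne0$.

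The map $\mu\mapsto\tilde\mu$ is weakly continuous on probability measures. Indeed, on $[-1,1)$ we have $U\ge1/4$, and weak convergence of $\mu$ gives locally uniform convergence of $U$, hence of $\tilde q$. The mass of $\tilde\mu$ is at most $2\tilde q(0)$, and $\tilde q$ determines $\tilde\mu$. The Schauder-Tychonoff theorem now gives a probability measure with $\tilde\mu=c\mu$, $c>0$. The map is homogeneous of degree $-1$, so $\sqrt c\,\mu$ is a fixed point, which we rename $\mu$.

Since $\bar u\gtrsim\sin x$, the integral in Eq.(\ref{int}) converges at $x=0$. Thus $\bar h\asymp\bar u^{-1/2}\lesssim x^{-1/2}$ on $(0,1]$. It follows that $\mu$ has no atom at $1$ and that $\bar u=\Lambda^{-1}\bar h$. Moreover $(\bar u\bar h^2)'=-\bar h\sin x$, so
\begin{equation}
\bar u\bar h^2\to\pi\beta_0\qquad(x\to0).
\label{flux}
\end{equation}

To identify the singularity we use the kernel of $\Lambda^{-1}$ on $(0,\pi)$,
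\[
0\le K(x,y)=\frac1\pi\ln\left|\frac{\tan(x/2)+\tan(y/2)}{\tan(x/2)-\tan(y/2)}\right|\le K_0(x,y)=\frac1\pi\ln\left|\frac{x+y}{x-y}\right|.
\]
We have $K(x,\lambda x)\to K_0(1,\lambda)$ as $x\to0$, and $K\gtrsim1$ for $x/2\le y\le x\le1$. For $0<\alpha<1$,
\[
\int_0^\infty K_0(x,y)y^{-\alpha}dy=\frac{\cot(\pi\alpha/2)}{1-\alpha}\,x^{1-\alpha}.
\]
Suppose that $\bar h\le Bx^{-\alpha}$ with $B\ge1$ and $1/3\le\alpha\le1/2$. On $(0,1]$ we then obtain in turn
\[
\bar u\lesssim Bx^{1-\alpha},\quad
\bar h\gtrsim B^{-1/2}x^{-(1-\alpha)/2},\quad
\bar u\gtrsim B^{-1/2}x^{(1+\alpha)/2},\quad
\bar h\lesssim B^{1/4}x^{-(1+\alpha)/4}.
\]
The constants are uniform in $\alpha$, and the last bound extends to $(0,\pi)$. Iterating from $\alpha=1/2$, the exponents tend to $1/3$ while the prefactors stay bounded. As $0<q(-1)<\infty$, we conclude that
\begin{equation}
\bar h\asymp(\pi-x)x^{-1/3}.
\label{two}
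\end{equation}

Let $A_+$ and $A_-$ be the upper and lower limits of $x^{1/3}\bar h$ at $0$. By Fatou's lemma, those of $x^{-2/3}\bar u$ lie between $\frac{3\sqrt3}2A_-$ and $\frac{3\sqrt3}2A_+$. Equation (\ref{flux}) then gives $A_+^2A_-\le A^3\le A_-^2A_+$, so $A_+=A_-=A$.

We show in Sec.~\ref{s:slope} that $\bar h$ is decreasing. In
\[
k^{2/3}\bar h_k=\frac2\pi\int_0^{k\pi}k^{-1/3}\bar h(y/k)\sin y\,dy,
\]
the part $y>L$ is therefore $O(L^{-1/3})$ by the second mean value theorem. Dominated convergence on $y<L$ and $\int_0^\infty y^{-1/3}\sin y\,dy=\frac{\sqrt3}2\Gamma(2/3)$ complete the proof of Eq.(\ref{asym}).

\section{\label{s:slope}Local slope of the stationary solution}
Let $D=\sin x\,\partial_x$ and $\sigma=-D\ln\bar h$. The stability of $\bar h$ rests on the bounds
\begin{equation}
-\cos x\le\sigma\le1,\qquad\inf\sigma>0,\qquad|D\sigma|\le2\theta\sigma\ \text{ for some }\theta<1,
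\label{key}
\end{equation}
which we now prove. In this section $S=\sin x$ and $s=\sin(x/2)$. Square brackets $[\,\cdot\,]$ denote the average over $\rho$ with the probability measure $h_\rho\,d\mu/\bar h$ at fixed $x$.

\subsection{Consequences of the representation}
Define
\[
\varepsilon_\rho=1+D\ln h_\rho=\frac{(1+z)(1-\rho)^2}{d_\rho}\in[0,1+z],\qquad\varepsilon=[\varepsilon_\rho]=1-\sigma.
\]
This already gives the first bound in Eq.(\ref{key}). Direct differentiation yields $D\varepsilon_\rho=\varepsilon_\rho^2-2\varepsilon_\rho$, so $D\sigma=1-\sigma^2-2\,{\rm Var}\,\varepsilon_\rho$. The variance is at most $\varepsilon(1+z-\varepsilon)$, and hence
\begin{equation}
-(1-\sigma^2)\le(1-\sigma)(1-\sigma-2z)\le D\sigma\le1-\sigma^2.
\label{pick}
\end{equation}

For the velocity, put $J_\rho=(z-\rho)/S$. Differentiation gives
\[
u_\rho'=J_\rho h_\rho,\qquad u_\rho''=-\frac{S(1-\rho^2)}{d_\rho^2}\le0,\qquad(D^2+D)u_\rho=Sh_\rho(\varepsilon_\rho J_\rho-S).
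\]
Since $\rho u_\rho=-\arg(1-\rho e^{ix})\ge\rho S/\sqrt{d_\rho}$ and $d_\rho\ge S^2$, we have $u_\rho\ge Sh_\rho$. Thus $m=S\bar h/\bar u\in(0,1]$, and $\gamma=D\ln\bar u$ satisfies
\[
\gamma=m[J_\rho],\qquad D\gamma+\gamma^2+\gamma=m([\varepsilon_\rho J_\rho]-S).
\]
The identity $d_\rho-4s(1-s)(1-\rho)=(1-\rho-2s)^2$ implies $1-\rho\ge2s\varepsilon_\rho/(1+s)$. Equivalently,
\[
J_\rho\ge j(\varepsilon_\rho),\qquad j(y)=\frac1{\cos(x/2)}\Big(\frac y{1+s}-s\Big).
\]
As $j$ is linear and $yj(y)$ is convex, we obtain
\begin{equation}
\gamma\ge m\,j(\varepsilon),\qquad D\gamma+\gamma^2+\gamma\ge\min\{0,\varepsilon j(\varepsilon)-S\}.
\label{glow}
\end{equation}
The concavity of $\bar u$, together with $\bar u(\pi)=0$, gives
\begin{equation}
\gamma\ge-\frac S{\pi-x}\ge-s,\qquad D\gamma\le\gamma(z-\gamma).
\label{gup}
\end{equation}

\subsection{Consequences of the equation}
Let $R=-D\ln(\bar h\sqrt{\bar u})$. By Eq.(\ref{int}),
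\begin{equation}
\sigma=R+\gamma/2,\qquad DR=R(R+2z-\gamma/2).
\label{R}
\end{equation}
Furthermore, $(1-z)/R$ is the mean of $\sqrt{\bar u(x)/\bar u(y)}$ over $y\in(x,\pi)$ with density $\sin y/(1+z)$. Writing $\gamma_+=\max(\gamma,0)$, we have by concavity
\[
\frac{2\cos(y/2)}{\pi\cos(x/2)}\le\frac{\pi-y}{\pi-x}\le\frac{\bar u(y)}{\bar u(x)}\le1+\gamma_+\frac{\pi-x}S.
\]
The lower bound shows that the mean is at most $\frac43\sqrt{\pi/2}<2$. The upper bound gives $R\le1-z+\frac12\gamma_+(\pi-x)\tan(x/2)$. Therefore
\begin{equation}
s^2\le R\le1-z+\gamma_+.
\label{Rb}
\end{equation}

It follows that $\sigma>0$. For $s>1/2$ we have $\sigma\ge s^2-s/2>0$. For $s\le1/2$, the assumption $\sigma\le0$ would give $j(\varepsilon)>0$, hence $\gamma>0$, and hence $\sigma>0$.

Next we show that $|D\sigma|<2\sigma$. If $\sigma\ge5/12$, this follows from Eq.(\ref{pick}). Assume from now on that $\sigma<5/12$, so that $7/12<\varepsilon<1$.

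\textit{Lower bound.} If $z\le1/2$, Eq.(\ref{pick}) gives $D\sigma\ge-\sigma(1-\sigma)>-2\sigma$. Otherwise $s<1/2$, and Eqs.(\ref{glow}), (\ref{R}) and (\ref{Rb}) give
\begin{align*}
2(2\sigma+D\sigma)&=\gamma(1-\gamma-R)+(D\gamma+\gamma^2+\gamma)+4R(1+z)+2R^2\\
&\ge\gamma(1-\gamma-R)+\min\{0,\varepsilon j(\varepsilon)-S\}+2S^2.
\end{align*}
For $s\le2/5$ we have $j(\varepsilon)>0$. Then $\gamma>0$ and $\gamma+R\le2\sigma<1$, so the first term is positive. Also
\[
\varepsilon j(\varepsilon)\ge\frac{49-133s}{144}\ge\frac13-s\ge\frac13-\frac35S.
\]
The sum is positive, because $2S^2-\frac85S+\frac13$ has no real root.

For $2/5<s<1/2$ we have $j(\varepsilon)>-0.13$ and $S>0.73$. The first term is positive or zero if $\gamma\ge0$, and exceeds $-0.15$ otherwise. The sum therefore exceeds $S(2S-1)-0.28>0$.

\textit{Upper bound.} Equations (\ref{gup}) and (\ref{R}) give
\begin{equation}
D\sigma\le\sigma(R-\gamma+2z)-\gamma z/2.
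\label{up}
\end{equation}
If $\gamma\ge0$, then $z\ge0$ since $\gamma=m[z-\rho]/S$. By Eq.(\ref{Rb}), $D\sigma\le(1+z)\sigma<2\sigma$. If $\gamma<0$ and $z\le0$, then $D\sigma/\sigma\le\sigma-3\gamma/2<23/12$.

It remains to treat $\gamma<0<z$. Put $P=-\gamma$ and $\kappa=1-z=2s^2<1$. We use $1/(1+s)\ge(8-4s)/9$, and $54s^4+14\ge34s$, which follows from the arithmetic-geometric mean inequality. Then Eq.(\ref{glow}) yields
\[
P\le-j(7/12)\le\frac{34s-14}{27\cos(x/2)}\le2\sqrt2\,s^4=\frac{\kappa^2}{\sqrt2}.
\]
By Eq.(\ref{Rb}), $R\le\kappa$ and $2\sigma\ge\kappa-P>0$. With $\lambda=P/\kappa^2\le1/\sqrt2$, Eq.(\ref{up}) gives
\[
2(2\sigma-D\sigma)\ge(\kappa-P)^2-P(1-\kappa)=\kappa^2\{1-\lambda-\lambda\kappa(1-\lambda\kappa)\}\ge\kappa^2\Big(\frac34-\lambda\Big)>0.
\]

Finally we check the end points. As $x\to\pi$ we have $\sigma\to1$, and $D\sigma\to0$ by Eq.(\ref{pick}). As $x\to0$, the first part of Eq.(\ref{asym}), whose proof did not use this section, gives $q\sim{\rm const}\,(1-z)^{-2/3}$. This relation may be differentiated twice because $q'$ and $q''$ are monotone. Hence $\sigma\to1/3$ and $D\sigma\to0$. Continuity now gives Eq.(\ref{key}).

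\section{Approach to the stationary solution}
Let $g=h-\bar h$ and $v=\Lambda^{-1}g$. We measure the distance from $\bar h$ by the relative enstrophy
\[
\mathcal E=\frac12\int\chi g^2dx,\qquad\chi=\frac{\sin x}{\bar h}.
\]
The weight vanishes like $x^{4/3}$ at the singularity, and $\chi'=(\cos x+\sigma)/\bar h$. By Eqs.(\ref{two}) and (\ref{key}),
\begin{equation}
\chi\lesssim1,\qquad0\le\chi'\lesssim1,\qquad\chi'^2/\chi\lesssim x^{-2/3},\qquad|\bar h'|\lesssim x^{-4/3}.
\label{chi}
\end{equation}
The difference obeys
\[
\partial_tg=2u\partial_xg+g\partial_xu+2v\bar h'+\bar h\partial_xv+\nu\partial_{xx}h.
\]
We multiply by $\chi g$ and integrate. The boundary term $\chi ug^2$ vanishes at both ends, and we find
\begin{equation}
\frac{d\mathcal E}{dt}=-\int\chi'ug^2dx-2\int\sigma v\Lambda v\,dx+\int g\,\partial_xv\,\sin x\,dx+\nu\int(\chi h-\sin x)\partial_{xx}h\,dx.
\label{dE}
\end{equation}
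Let us examine the four terms in order.

The first term is nonpositive when $h\ge0$, because $K\ge0$. In general let $h_-=\max(-h,0)$. Testing Eq.(\ref{h}) with $h_-$ and using $\sin x\ge0$ gives $\|h_-(t)\|\le e^{-\nu t}\|h_-(0)\|$. Since $u\gtrsim-\|h_-\|$, the first term is at most $C\|h_-\|\|g\|^2$. This is integrable in time for each $\nu$.

The second term is coercive. First let $v=\sum v_k\sin kx$ be a finite sum, and let $V={\rm Im}\sum v_k\xi^k$ on the upper half of the unit disk. The conformal map $\tau-iy=\ln\{(1-\xi)/(1+\xi)\}$ sends this domain to the strip $0<y<\pi/2$. On $y=0$ we have $V=0$. On $y=\pi/2$ we have $\tau=\ln\tan(x/2)$, so that $D=\partial_\tau$ and $\Lambda v\,dx=\partial_yV\,d\tau$. Regarding $\sigma$ as a function of $\tau$, Green's formula gives
\[
\int\sigma v\Lambda v\,dx=\iint\big(\sigma|\nabla V|^2+(D\sigma)V\partial_\tau V\big)\,d\tau\,dy.
\]
By Eq.(\ref{key}), the last product is at most $\theta\sigma\{V^2+(\partial_\tau V)^2\}$ in modulus. The width of the strip gives $\int_0^{\pi/2}V^2dy\le\int_0^{\pi/2}(\partial_yV)^2dy$. Therefore
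\begin{equation}
\int\sigma v\Lambda v\,dx\ge(1-\theta)(\inf\sigma)\iint|\nabla V|^2d\tau\,dy=(1-\theta)(\inf\sigma)\|g\|_{-1/2}^2.
\label{coer}
\end{equation}
By density this holds for all $g\in L^2$.

The third term vanishes. Indeed, $2g\partial_xv={\rm Im}(\sum_{k\ge1}g_ke^{ikx})^2$ contains only wavenumbers $k\ge2$.

The fourth term equals
\[
-\nu\int\big\{\chi(\partial_xh)^2+\chi'h\partial_xh\big\}dx+\nu\int h\sin x\,dx
\le C\nu\int x^{-2/3}h^2dx+\nu\int h\sin x\,dx,
\]
by Eq.(\ref{chi}). For $0<\eta\le1$, splitting the Fourier series at $k=1/\eta$ and using Eq.(\ref{asym}) gives
\begin{equation}
\|g\|^2\lesssim\eta^{-1}\|g\|_{-1/2}^2+\eta^2\|h\|_1^2+\eta^{1/3}.
\label{interp}
\end{equation}
Using $h^2\le x\|h\|_1^2$ for $x<\eta$, and $h^2\le2\bar h^2+2g^2$ for $x>\eta$, we obtain
\[
\int x^{-2/3}h^2dx\lesssim\eta^{-5/3}\|g\|_{-1/2}^2+\eta^{4/3}\|h\|_1^2+\eta^{-1/3}.
\]
Choose $\eta=L\ell$ with $L$ a large absolute constant. Since $\nu\eta^{-5/3}=L^{-5/3}$, the contribution of $\|g\|_{-1/2}^2$ is absorbed by Eq.(\ref{coer}). As $|\int h\sin x\,dx|\lesssim1+\|g\|_{-1/2}$, we arrive at
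\[
\frac{d\mathcal E}{dt}+c\|g\|_{-1/2}^2\le C\ell^{4/3}\big(1+\nu\|h\|_1^2\big)+C\|h_-\|\|g\|^2,
\]
where $c>0$ is absolute.

Adding a multiple of $\ell^{4/3}$ times Eq.(\ref{budget}) removes $\nu\|h\|_1^2$. Integration in time then yields
\begin{equation}
\int_0^T\|g\|_{-1/2}^2dt\lesssim\ell^{4/3}T+1+\|h(0)\|^2+\int_0^\infty\|h_-\|\|g\|^2dt.
\label{main}
\end{equation}
Hence $\langle\|g\|_{-1/2}^2\rangle\lesssim\ell^{4/3}=\nu^{4/5}$. If $h(0)\ge0$, as for the flow started from rest, the last integral is absent and Eq.(\ref{main}) is uniform in both $\nu$ and $T$.

Averaging Eq.(\ref{budget}) gives
\[
\beta=\beta_0+\frac1\pi\Big\langle\int g\sin x\,dx\Big\rangle=\beta_0+O(\ell^{2/3}).
\]
In particular $\langle\|h\|_1^2\rangle\lesssim\ell^{-5/3}$, and Eq.(\ref{interp}) with $\eta=\ell$ gives $\langle\|g\|^2\rangle\lesssim\ell^{1/3}$. This proves (ii), apart from the lower bound in Eq.(\ref{conv}), which is obtained below.

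\section{Energy spectrum and structure functions}
In the octave $N\le k<2N$ we now have
\[
\sum\langle g_k^2\rangle\lesssim N\ell^{4/3}=N^{-1/3}(N\ell)^{4/3},\qquad\sum\bar h_k^2\asymp N^{-1/3}.
\]
For $N\ell\le1$, the Cauchy-Schwarz inequality gives $\sum|\langle h_k^2\rangle-\bar h_k^2|\lesssim N^{-1/3}(N\ell)^{2/3}$. Dividing the terms by $4k^2$, and inserting Eq.(\ref{asym}) and $\beta=\beta_0+O(\ell^{2/3})$, we obtain Eq.(\ref{spec}).

For $N\ge2$ the mean flux equals the mean dissipation at $k\ge N$, so
\[
\beta-\Pi_Q(N)=\frac\nu2\sum_{k<N}k^2\langle h_k^2\rangle\lesssim(N\ell)^{5/3}+(N\ell)^3.
\]
On the other hand, the bound on $\langle\|h\|_1^2\rangle$ gives $\sum_{N\le k<2N}\langle h_k^2\rangle\lesssim N^{-1/3}(N\ell)^{-5/3}$. Thus the law fails for $N\ell\gg1$. Taking $N\ell$ to be a large constant, we also see that $\sum\langle g_k^2\rangle\gtrsim N^{-1/3}$ in that octave. Hence $\langle\|g\|_{-1/2}^2\rangle\gtrsim\ell^{4/3}$, which completes (ii) and (iii).

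For (iv), let $\bar h_\ell$ be the continuous odd periodic function that equals $\bar h$ on $[\ell,\pi]$ and is linear on $[-\ell,\ell]$. By (ii) and Eqs.(\ref{two}) and (\ref{chi}), $w=h-\bar h_\ell$ satisfies
\[
\langle\|w\|^2\rangle\lesssim\ell^{1/3},\qquad\langle\|w\|_1^2\rangle\lesssim\ell^{-5/3}.
\]
The inequality $\max w^2\le2\|w\|\|w\|_1$ then gives $\langle\max h^2\rangle\lesssim\ell^{-2/3}$. Conversely, $\int_0^{L\ell}\bar h^2dx\asymp(L\ell)^{1/3}$ dominates $\langle\|g\|^2\rangle$ for a large fixed $L$. Consequently
\begin{equation}
\Big\langle\int_0^{L\ell}h^2dx\Big\rangle\gtrsim(L\ell)^{1/3},
\label{core}
\end{equation}
and $\langle\max h^2\rangle\asymp\ell^{-2/3}=\nu^{-2/5}$.

For a stationary solution, interpolation gives $\|w\|_{L^p}\lesssim\ell^{1/p-1/3}$ for all $p\ge2$. There are three cases.

If $2\le p<3$, the same bound holds for $g$, and it is negligible compared with $r^{1/p-1/3}$. We may therefore replace $h$ by $\bar h$ in $S_p(r)$. The substitution $x=ry$ and dominated convergence, justified by Eqs.(\ref{two}) and (\ref{chi}), give the first law in Eq.(\ref{sf}). For $p=2$ the argument uses only $\langle\|g\|^2\rangle$, so it applies to every odd solution.

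If $p=3$, then $\|w\|_{L^3}=O(1)$ and we may replace $h$ by $\bar h_\ell$. Each of the regions $\ell<|x|<r/2$ and $\ell<|x+r|<r/2$ contributes $(2A^3+o(1))\ln(r/\ell)$ to the integral. The rest contributes $O(1)$.

If $p>3$, the upper bound follows from $\|h\|_{L^p}\lesssim\ell^{1/p-1/3}$. For the lower bound, note that
\[
\int_0^{L\ell}h(x+r)^2dx\lesssim\ell^{1/3}+L\ell r^{-2/3}.
\]
For $L$ large and then $r/\ell$ large, this is small compared with Eq.(\ref{core}). The increment therefore has squared $L^2$ norm $\gtrsim\ell^{1/3}$ on $(0,L\ell)$. H\"older's inequality gives $S_p(r)\gtrsim\ell^{1-p/3}$, which completes (iv).

We now compare these laws with the simulations of \cite{ms}. The height $\nu^{-1/5}$ and the length $\nu^{3/5}$ agree with the measured scalings of the pulse. The asymptotic spectrum, however, is neither $k^{-3.5}$ nor Eq.(\ref{fit}), whose local slope tends to $-3$. This does not conflict with the data. The local slope of Eq.(\ref{fit}) is $-3.38$ at $k=20$ and $-3.34$ at $k=1000$, the two ends of the fitted range, and so is close to $-10/3$ there.

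\section{Summary}
We determined the IR laws of the gCLMG equation with $a=-2$ and $f\propto\sin x$. Every odd solution stays, in mean square, within $\nu^{2/5}$ of one singular inviscid state in the $H^{-1/2}$ norm, and this rate is optimal. The estimate resolves the whole IR. It yields anomalous enstrophy dissipation, a constant flux, and the spectrum $C_*\beta^{2/3}k^{-10/3}$ with an explicit $C_*$. For stationary solutions it also yields structure-function exponents that saturate at zero above the third order. The departure from the dimensional law $k^{-3}$ is thus a power of $k$, produced by the singularity $|x|^{-1/3}$ of the vorticity.

The proof uses the oddness of the solution and the sign of the force to control the first term of Eq.(\ref{dE}). It does not cover data without symmetry or white-in-time forcing. For the latter, the evidence for the same exponent is the numerical agreement of the two spectra in \cite{ms}. Whether every odd solution converges to a stationary one at a fixed small viscosity also remains open, although the time-averaged laws above do not depend on it.

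\begin{thebibliography}{99}
\bibitem{bk} A. Boritchev and S. Kuksin, \textit{One-Dimensional Turbulence and the Stochastic Burgers Equation} (AMS, Providence, 2021).
\bibitem{cfp} A. Cheskidov, S. Friedlander, and N. Pavlovi\'c, Discrete Contin. Dyn. Syst. \textbf{26}, 781 (2010).
\bibitem{cf} A. Cheskidov and S. Friedlander, Physica D \textbf{238}, 783 (2009).
\bibitem{clm} P. Constantin, P. D. Lax, and A. Majda, Commun. Pure Appl. Math. \textbf{38}, 715 (1985).
\bibitem{dg} S. De Gregorio, J. Stat. Phys. \textbf{59}, 1251 (1990).
\bibitem{osw} H. Okamoto, T. Sakajo, and M. Wunsch, Nonlinearity \textbf{21}, 2447 (2008).
\bibitem{ms} T. Matsumoto and T. Sakajo, Phys. Rev. E \textbf{93}, 053101 (2016); arXiv:1601.06490.
\bibitem{ms2} T. Matsumoto and T. Sakajo, arXiv:1707.05205.
\bibitem{jk} I.-J. Jeong and S.-C. Kim, Nonlinearity \textbf{33}, 6662 (2020).
\bibitem{ts} Y. Tsuji and T. Sakajo, Nonlinearity \textbf{36}, 4283 (2023).
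\bibitem{ffs} S. Fujita, R. Fukuizumi, and T. Sakajo, arXiv:2603.06182.
\bibitem{hqww} D. Huang, X. Qin, X. Wang, and D. Wei, arXiv:2305.05895.
\bibitem{lss} P. M. Lushnikov, D. A. Silantyev, and M. Siegel, arXiv:2010.01201.
\bibitem{chh} J. Chen, T. Y. Hou, and D. Huang, Commun. Pure Appl. Math. \textbf{74}, 1282 (2021).
\bibitem{ssv} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, \textit{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012).
\end{thebibliography}

\end{document}
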